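\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype,enumitem,float}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title{Attenuation at the Origin: A Short Proof of Fast Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
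Vaughn recently showed how to split a weighted graph into induced
$\Omega(\phi)$-expanders while giving up an $O(\phi\log^2 n)$ fraction of its
capacity. We give a short, self-contained proof of his theorem. One algorithm
serves undirected and directed graphs and runs in
$O(n+m\log^4 n+m\log n/\phi)$ time. This equals his undirected bound and
removes a factor $\log\log n$ from the last term of his directed bound.

Three changes shorten the argument. The cut player attenuates only the origins
of its walk, so the walk stays doubly stochastic and Pinsker's inequality
measures its progress. The game is played on couriers that move through the
graph, so unrouted demand does not add up over the rounds and arc directions
need no special treatment. Finally, we sample the walk, so trimming only has to
count broken members of an explicit family of walks.
\end{abstract}

\section{Introduction}

An expander decomposition divides the vertices of a graph into parts that
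induce well-connected subgraphs. Its cost is the capacity between the parts.
In a directed graph the parts are ordered, and the cost counts only the arcs
that point backward. The fastest algorithms share an outline due to Saranurak
and Wang~\cite{SW19}. A cut--matching game finds a balanced sparse cut or shows
that most of the graph expands. In the second case a flow computation trims off
the rest. One then recurses on whatever has not been certified.

Vaughn~\cite{Vau26} made this outline considerably faster with a cut player
that needs only $O(\log n)$ rounds. His player \emph{attenuates} a random walk
by discarding a little mass at vertices that appear to trap it. Because the
walk loses mass, it has to be completed to a stationary walk for the analysis
and compared with that completion afterwards. Directed graphs need a second
matching procedure, which retires vertices and retries rounds. Trimming needs a
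dynamic estimate of how much of the walk survives a sequence of deletions. We
show that all of these components can be dropped.

\subsection{Results}

Throughout, $G$ is a simple graph with $n$ vertices and $m$ edges or arcs. Its
capacities $c_e$ are arbitrary positive reals with sum $W$.

\begin{theorem}[Expander decompositions]\label{thm:main}
Let $G$ be undirected or directed, let $0<\phi\le1/\log n$, and let $\mu\ge0$
be a vertex measure with $\mu(V)\le W$. There is a randomized algorithm that
uses
\[
 O\!\left(n+m\log^4 n+\frac{m\log n}{\phi}\right)\ \text{time}
 \qquad\text{and}\qquad
 O\!\left(n+\frac m\phi\right)\ \text{space}
\]
on every execution, and with high probability outputs an ordered partition of
$V$ with the following properties, for a constant $c_*>0$.
\begin{enumerate}[label=(\roman*),itemsep=2pt,topsep=3pt]
\item For each part $J$, the graph $G[J]$ has conductance at least $c_*\phi$,
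and
\[
 c(S,J\setminus S)\ge c_*\phi\min\{\mu(S),\mu(J\setminus S)\}
 \qquad\text{for all }S\subseteq J .
\]
\item The edges between parts (if $G$ is undirected) or the backward arcs (if
$G$ is directed) have total capacity $O(\phi W\log^2 n)$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{Vau26}, except that the directed running time there
has $m\log n\log\log n/\phi$ as its last term. We do not treat the other
results of that paper. The only outside facts we use are three standard
inequalities, stated in Section~\ref{sec:prelim}, and Dinitz's blocking-flow
algorithm.

\subsection{Prior work}

\paragraph{Expander decomposition.}
For unweighted undirected graphs, Saranurak and Wang~\cite{SW19} cut an
$O(\phi\log^3 n)$ fraction of the edges in $O(m\log^4 n/\phi)$ time. Agassy,
Dorfman, and Kaplan~\cite{ADK23} lowered the fraction to $O(\phi\log^2 n)$ with
a slower algorithm. Sulser and Probst Gutenberg~\cite{SG25} reached near-linear
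time in directed graphs, and Fleischmann, Li, and Li~\cite{FLL25} extended the
bounds of~\cite{SW19} to that setting. Still smaller fractions are possible in
undirected graphs if polynomial time is allowed~\cite{BJS26,Ana26}.

\paragraph{Cut players.}
The cut--matching game and the median cut are due to Khandekar, Rao, and
Vazirani~\cite{KRV09}, and the directed game to Louis~\cite{Lou10}. Khandekar,
Khot, Orecchia, and Vishnoi~\cite{KKOV07} used the entropy of the walk to
finish in $O(\log n)$ rounds, with a player that finds sparse cuts exactly.
Scores obtained by powering the walk go back to~\cite{OSVV08}, and penalties on
small traps to~\cite{OV11}. Traces of matrix powers also drive filtering
algorithms in robust statistics~\cite{DKKLT22}. Our player is a modification of
Vaughn's~\cite[Section~3]{Vau26}. The marking rule, attenuation by a
$\Theta(1/\log n)$ fraction, the use of the Lieb--Thirring inequality and of
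fourth moments, and the pairing of a trace with an entropy are all his. Tokens
that travel along the matchings of a game also appear in expander
routing~\cite{CHS24}.

\paragraph{Trimming.}
Hua, Kyng, Probst Gutenberg, and Wu~\cite{HKPW23} trim a directed graph by
placing supply at the ends of broken witness paths. The resulting flow can be
maintained by the push--pull--relabel method of~\cite{SG25}, which is also used
in~\cite{FLL25}. We follow Vaughn's version of both steps, and his
normalization and recursion~\cite[Sections~4 and~5]{Vau26}. We prove everything
we need from them, with some shortcuts, but claim no new idea there.

\subsection{Technical overview}

\paragraph{Attenuating outside the walk.}
Let $P$ be the doubly stochastic walk defined by the matchings so far, and let
$\Pi$ subtract the mean from a vector. Suppose $y$ has entries in $[-1,1]$ and
the entries of $Py$ have constant variance. By Pinsker's inequality, matching
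across the median of $Py$ adds a constant to the average entropy of the rows of
$P$. This can happen only $O(\log n)$ times. If there is no such $y$, Pietsch
factorization (see~\cite{Tro09}) suggests that $\Pi P$ has small norm once a
few columns are removed. So we shrink \emph{columns}, that is, origins. The
player works with $\Pi PT$ for a diagonal matrix $T$. Matchings multiply this
product on the left and attenuation multiplies it on the right. Both decrease
its singular values, and $P$ never loses mass.

\paragraph{Playing on couriers.}
In a directed graph, a route from $v$ to $v'$ does not let the two vertices
average their walks. We instead play the game on movable \emph{couriers}. A
matched courier travels to its partner, and the two average at a single vertex.
A second flow then spreads the couriers out again. A courier that this flow
fails to move just waits for the next one. The number of misplaced couriers is
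therefore bounded by the shortfall of \emph{one} flow, and a constant relative
shortfall suffices. In~\cite{Vau26} the directed shortfalls add up over the
rounds, which is the source of both the retries and the factor $\log\log n$.

\paragraph{Sampling the walk.}
Give each courier a letter, and let matched couriers exchange letters with
probability $1/2$. This is a random switching network. It permutes the letters
by a matrix with mean $P$, and every letter follows a directed walk in $G$. By
matrix concentration, $O(\log n)$ independent trials approximate $P$ well
enough. The supply that trimming needs at a vertex is then a count of broken
walks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cuts and conductance.}
For capacities $w$, we write $w(S,S')$ for the total capacity of the arcs from
$S$ to $S'$, or of the edges between them. For a function on vertices we write
$d(S)=\sum_{v\in S}d(v)$. The conductance of $G[J]$ is the least ratio of
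$c(S,J\setminus S)$ to the smaller of the volumes of $S$ and $J\setminus S$.
Volume is the sum of the weighted degrees in $G[J]$, counting arcs in both
directions. Only cuts with two positive volumes are considered, and the
conductance is one if there are none. Since $S$ ranges over all subsets, this
definition and Theorem~\ref{thm:main}(i) cover both directions of every cut. An
arc is \emph{backward} in an ordered partition if its tail lies in a later part
than its head.

\paragraph{Flows.}
A flow for integer capacities $w$ is an integer vector $0\le f\le w$ on the
arcs. An arc $e$ has residual capacity $w_e-f_e$ forward and $f_e$ in reverse,
and the \emph{residual arcs} are those with positive residual capacity. The
residual capacity leaving or entering a vertex is at most the total capacity of
its arcs. If $\res(S)$ is the residual capacity leaving $S$, then
\begin{equation}\label{eq:residual}
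 w(S,\bar S)=\bigl(f(S,\bar S)-f(\bar S,S)\bigr)+\res(S).
\end{equation}

\paragraph{Three inequalities.}
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices.
\begin{itemize}[itemsep=2pt,topsep=3pt]
\item \emph{Pinsker.} Probability distributions $\pi,\pi'$ satisfy
$\KL(\pi\Vert\pi')\ge\frac12\|\pi-\pi'\|_1^2$.
\item \emph{Lieb--Thirring}~\cite{LT76}. If $A,E$ are positive semidefinite and
$k\ge1$ is an integer, then $\tr[(EAE)^k]\le\tr(A^kE^{2k})$.
\item \emph{Matrix Bernstein}~\cite[Theorem~1.6]{Tro12}. If $Y_1,\dots,Y_D$ are
independent $M\times M$ random matrices with $\EE Y_s=0$ and $\|Y_s\|\le2$, then
$\Pr[\|\sum_sY_s\|\ge t]\le2M\exp(-t^2/(8D+4t/3))$ for all $t\ge0$.
\end{itemize}

\paragraph{Conventions.}
Logarithms are natural by default. We use the model of~\cite{Vau26}, in which a
real arithmetic operation, exponential, logarithm, rounding, or coin flip takes
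unit time. High probability means probability at least $1-(m+2)^{-a}$, where
$a>0$ is any fixed number on which our constants may depend.

\section{Cut player}\label{sec:player}

The game is played on the items $1,\dots,M$, where $M$ is even. Fix the
constants
\[
 \eps=\tfrac1{400},\qquad \beta=\tfrac1{48},\qquad K=40\beta^{-4},\qquad
 \eta=\eps/K,\qquad \delta=\beta^2\eta/8 .
\]
In round $t$ the player splits the items into two equal halves. The opponent
either quits or returns a matching between the halves that misses at most
$\delta M$ items. The opponent may know everything except the player's future
coin flips. Let $P_t$ be the matrix that replaces the two entries of each
matched pair by their average and fixes the other entries. It is a doubly
stochastic orthogonal projection. Let $P=P_t\cdots P_1$ be the product so far,
and let $\Pi=\Id-\one\one^\top/M$. For a set $U$ of items, $q_U$ is the vector
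$q$ with its entries outside $U$ set to zero.

Given $0<p\le1/2$, let $k$ be the least even integer with
$2^k\ge M^{1+1/\delta}/p$. Algorithm~\ref{alg:player} plays $r=Kk$ rounds.

\begin{algorithm}[htbp]
\caption{Cut player}\label{alg:player}
\begin{enumerate}[leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item Start with $P=T=\Id$. At all times write $B=\Pi PT$ and $A=B^\top B$.
\item For $t=1,\dots,r$:
\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=2pt,topsep=2pt]
\item Draw $g\in\{-1,1\}^M$ uniformly and compute $q=A^{k/2}g$. \emph{Mark} the
items of $U=\{i:\eta Mq_i^2>\|q\|^2\}$.
\item Compute $x=PTq_{\bar U}$. Split the items at a median of $x$ and receive a
matching.
\item Set $P\gets P_tP$ and $T\gets TE$, where $E$ is diagonal with entries
$2^{-1/(2k)}$ on $U$ and $1$ elsewhere.
\end{enumerate}
\item Output $X=\{i:T_{ii}<1/2\}$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Cut player]\label{lem:player}
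The player uses $r=O(\log(M/p))$ rounds, $O(Mr^3)$ time, and $O(Mr)$ space, and
its output has $|X|\le\eps M$. The probability that the game is completed and
the following bound fails is at most $p$:
\begin{equation}\label{eq:mix}
 \|\Pi Py\|\le\tfrac18\|y\|\qquad\text{for every $y$ that vanishes on $X$.}
\end{equation}
\end{lemma}

The player stores only $T$ and the matchings. A round applies $P$ or $P^\top$
to $k+1$ vectors, at cost $O(Mr)$ each, and selects a median. This gives the
time and space bounds. Each round marks at most $\eta M$ items, so there are at
most $\eta Mr=\eps Mk$ marks in all. An item of $X$ has more than $2k$ of them,
so $|X|\le\eps M$.

If $y$ vanishes on $X$, then $\Pi Py=BT^{-1}y$ and $\|T^{-1}y\|\le2\|y\|$. Thus
\eqref{eq:mix} holds if the game ends with $\|B\|\le3\beta=1/16$. To bound the
probability that it does not, we may assume that the opponent never quits, by
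continuing an abandoned game with arbitrary perfect matchings. Since $\Pi$
commutes with $P_t$, a round replaces $B$ by $P_tBE$. In particular $\|B\|\le1$
never increases.

\subsection{Progress from matching}

Call a round \emph{productive} if $\|Bq_{\bar U}\|>\beta\|q\|$.

\begin{lemma}[Few productive rounds]\label{lem:entropy}
At most $(\log M)/\delta$ rounds are productive.
\end{lemma}
\begin{proof}
The rows $\pi_1,\dots,\pi_M$ of $P$ are probability distributions, so the sum
of their entropies lies in $[0,M\log M]$. Replacing two rows by their average
$\bar\pi$ raises this sum by
\[
 \KL(\pi_i\Vert\bar\pi)+\KL(\pi_j\Vert\bar\pi)\ge\tfrac14\|\pi_i-\pi_j\|_1^2,
\]
by Pinsker's inequality. It suffices to show that a productive round raises the
sum by at least $\delta M$.

Put $\sigma=\|q\|/\sqrt{\eta M}>0$. By the marking rule, $y=Tq_{\bar U}/\sigma$
has entries in $[-1,1]$. So does $\bar x=Py=x/\sigma$, and
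$|\bar x_i-\bar x_j|\le\|\pi_i-\pi_j\|_1$. The round is productive, so
$\|\Pi\bar x\|^2>\beta^2\eta M=8\delta M$. Let $\xi\in[-1,1]$ be a median of
$\bar x$ that separates the two halves. A matched pair has
$(\bar x_i-\bar x_j)^2\ge(\bar x_i-\xi)^2+(\bar x_j-\xi)^2$, and an unmatched
item has $(\bar x_i-\xi)^2\le4$. Hence
\[
 \sum_{ij\text{ matched}}\|\pi_i-\pi_j\|_1^2
 \ge\sum_{i=1}^M(\bar x_i-\xi)^2-4\delta M
 \ge\|\Pi\bar x\|^2-4\delta M\ge4\delta M . \qedhere
\]
\end{proof}

\subsection{Progress from attenuation and the round bound}

Let $Z=\tr(A^k)$, and let $N$ be the number of productive rounds so far. Define
$\Phi=2^{-N}Z$ while $\|B\|>3\beta$, and $\Phi=0$ from then on.

\begin{lemma}[Expected contraction]\label{lem:trace}
Conditional on the past, each round has
$\EE\Phi_{\rm new}\le(1-\beta^4/6)\Phi$.
\end{lemma}
\begin{proof}
We may assume $\|B\|>3\beta$. Let $\nu(i)=(A^k)_{ii}$, so that the $\nu(i)$ sum
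to $Z$. The new matrix $A$ is $EB^\top P_tBE\preceq EAE$. By the Lieb--Thirring
inequality,
\[
 Z_{\rm new}\le\tr[(EAE)^k]\le\tr(A^kE^{2k})=Z-\nu(U)/2 .
\]
Let $U^*$ be the set of all items if the round is productive, and let $U^*=U$
otherwise. In both cases
\begin{equation}\label{eq:cases}
 \Phi_{\rm new}\le\Bigl(1-\frac{\nu(U^*)}{2Z}\Bigr)\Phi
 \qquad\text{and}\qquad
 \|Bq\|\le\|q_{U^*}\|+\beta\|q\| .
\end{equation}
Indeed, a productive round halves $2^{-N}$ and has $\|Bq\|\le\|q\|$. In any
other round we split $q=q_U+q_{\bar U}$.

We have $\EE\|q\|^2=Z$ and $\EE\|Bq\|^2=\tr(A^{k+1})$. The power mean inequality
for the $M$ eigenvalues of $A$, together with $Z^{1/k}\ge\|B\|^2$ and
$M^{1/k}\le2$, gives
\[
 \tr(A^{k+1})\ge Z\,(Z/M)^{1/k}\ge Z\|B\|^2/2\ge4\beta^2Z .
\]
Squaring the second inequality in \eqref{eq:cases} and taking expectations, we
get $4\beta^2Z\le2\EE\|q_{U^*}\|^2+2\beta^2Z$. So
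$\EE\|q_{U^*}\|^2\ge\beta^2Z$.

Each $q_i$ is a linear form in independent signs with $\EE q_i^2=\nu(i)$, so
$\EE q_i^4\le3\nu(i)^2$. Two applications of Cauchy--Schwarz give
\[
 \beta^2Z\le\sum_i\EE\bigl[q_i^2\,\one_{i\in U^*}\bigr]
 \le\sum_i\nu(i)\sqrt{3\Pr[i\in U^*]}\le\sqrt{3Z\,\EE\nu(U^*)} .
\]
Thus $\EE\nu(U^*)\ge\beta^4Z/3$, and the first inequality in \eqref{eq:cases}
finishes the proof.
\end{proof}

\begin{proof}[Conclusion of the proof of Lemma~\ref{lem:player}]
Initially $\Phi\le M$. Since $e^{-\beta^4K/6}=e^{-20/3}<1/512$, the final value
has $\EE\Phi\le M\cdot512^{-k}$. If $\|B\|>1/16$ at the end, then $Z\ge256^{-k}$,
and Lemma~\ref{lem:entropy} gives $\Phi\ge M^{-1/\delta}256^{-k}$. By Markov's
inequality this has probability at most $M^{1+1/\delta}2^{-k}\le p$.
\end{proof}

\section{Flow routines}\label{sec:flows}

\subsection{Integer weights and capacities}\label{sec:normal}

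If $m=0$ or $\phi\log^2 n\ge1$, the partition into singletons proves
Theorem~\ref{thm:main}. We therefore assume $m\ge1$ and $\log^2 n<1/\phi$. If
$G$ is undirected, replace each edge by two opposite arcs of the same capacity.
This doubles $m$, $W$, and the degrees. It preserves cut capacities, and each
edge between two parts yields exactly one backward arc. From now on $G$ is
directed.

Output the isolated vertices as singletons and remove them from $V$. Scale $c$
and $\mu$ by a common factor so that $W=m$. Let $\deg^c(v)$ be the total
capacity of the arcs at $v$ and $\deg^0(v)$ their number. Set
\[
 d(v)=2\bigl\lceil\deg^c(v)+\deg^0(v)+\mu(v)\bigr\rceil,\qquad
 \psi=\phi\log n\le1,\qquad u_e=\lfloor c_e/\psi\rfloor .
\]
These values stay fixed throughout the recursion. The \emph{weights} $d(v)$ are
positive even integers with $d(V)\le14m$. A vertex $v$ meets at most $d(v)$
arcs, and their total $u$-capacity is at most $d(v)/\psi$. Our goal is an
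ordered partition such that
\begin{enumerate}[label=(G\arabic*),leftmargin=3.2em,itemsep=2pt,topsep=3pt]
\item\label{g:exp} $u(S,J\setminus S)\ge\Omega(1/\log n)\min\{d(S),d(J\setminus S)\}$
for every part $J$ and every $S\subseteq J$, and
\item\label{g:cut} the backward arcs have total $u$-capacity $O(m\log n)$.
\end{enumerate}
Since $c_e\ge\psi u_e$ and $d$ dominates both $\mu$ and the weighted degrees,
\ref{g:exp} implies Theorem~\ref{thm:main}(i). Since $c_e\le\psi(u_e+1)$,
\ref{g:cut} implies Theorem~\ref{thm:main}(ii).

A \emph{phase} works in an induced subgraph $G[C]$ of weight $M=d(C)$. This
subgraph has size $O(M)$.

\subsection{Routing between slots}

Give each vertex $v\in C$ exactly $d(v)$ \emph{slots}, so there are $M$ slots
in all. A \emph{route} from one slot to another is a directed walk in $G[C]$
between their vertices, possibly of length zero. Put $\tau=\delta/6$.

\begin{lemma}[Routes or a balanced cut]\label{lem:route}
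Given disjoint sets $Y,Y'$ of slots, in $O(M/\psi)$ time we can find either
\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=3pt]
\item at least $\min\{|Y|,|Y'|\}-\tau M$ routes from distinct slots of $Y$ to
distinct slots of $Y'$, which together traverse each arc $e$ at most $u_e$
times, or
\item a set $S\subseteq C$ with $d(S)>\tau M$, $d(C\setminus S)>\tau M$, and
$u(S,C\setminus S)\le2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the arcs capacities $u$. Join a source to each vertex $v$ with capacity
equal to the number of slots of $Y$ at $v$, and join $v$ to a sink in the same
way using $Y'$. Let $h=\lceil1/\psi\rceil$. Run Dinitz's algorithm~\cite{Din70}
until the residual distance from source to sink is at least $h+2$. Each
blocking flow increases this distance, so there are at most $h$ of them. With
depth-first search, each costs $O(M)$ time plus $O(h)$ per augmenting path.
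There are at most $M$ augmenting paths overall, so the time is $O(Mh)$.

If the flow value is at least $\min\{|Y|,|Y'|\}-\tau M$, decompose the flow
into unit walks. This gives (a) in $O(M+\sum_eu_e)=O(M/\psi)$ time.

Otherwise, the set $F$ of vertices with unused source capacity and the set $F'$
of vertices with unused sink capacity both have weight greater than $\tau M$.
The residual distance from $F$ to $F'$ in $G[C]$ is at least $h$. Among the
breadth-first layers at distance $0,\dots,h-1$ from $F$, some layer $L$ has
$d(L)\le M/h\le\psi M$. Let $S$ be the union of $L$ and the earlier layers. It
contains $F$ and avoids $F'$. Every residual arc leaving $S$ starts in $L$, so
$\res(S)\le d(L)/\psi\le M$. The net flow from $S$ to $C\setminus S$ is at most
$|Y|\le M$. Now \eqref{eq:residual} gives (b).
\end{proof}

\subsection{Maintaining a flow under deletions}

The next lemma is a form of push--pull--relabel~\cite{SG25}. It uses the path
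searches of~\cite[Section~4]{Vau26}.

\begin{lemma}[Certify or cut]\label{lem:dynamic}
Consider a directed graph on $C$ with integer capacities $w$. Suppose each
vertex $v$ meets at most $d(v)$ arcs, of total capacity at most $\rho\,d(v)$,
where $\rho\ge1$. Starting from $J=C$ and supply $\Delta=0$, a deterministic
data structure supports the following operations.
\begin{itemize}[itemsep=2pt,topsep=3pt]
\item Raise $\Delta(v)$, for some $v\in J$, to an integer that is at most
$16d(v)$.
\item Delete from $J$ a set $S$ with
$\min\{w(S,J\setminus S),w(J\setminus S,S)\}\le16d(S)$.
\item Query. The answer either certifies that
\begin{equation}\label{eq:certify}
 \Delta(S)\le2d(S)+w(S,J\setminus S)\qquad\text{for all }S\subseteq J,
\end{equation}
or is a nonempty set $S\subseteq J$ with
\begin{equation}\label{eq:piece}
 w(S,J\setminus S)+d(S)/2\le\Delta(S).
\end{equation}
\end{itemize}
It uses $O(M)$ space. Its total time is $O(\rho M\log M)$, plus $O(1)$ per
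operation and $O(d(S))$ per returned set $S$.
\end{lemma}
\begin{proof}
We keep a flow $f$ on the arcs inside $J$, initially zero. The \emph{load}
$\Gamma(v)$ is $\Delta(v)$ plus the net flow into $v$, and may be negative. We
also keep levels $\ell(v)\in\{0,\dots,h\}$, initially zero, where
$h=\lfloor4\rho\log M\rfloor+1$. Every residual arc $vv'$ will satisfy
$\ell(v)\le\ell(v')+1$, and is \emph{tight} if equality holds. A deletion erases
the arcs at $S$ with their flow, so neither kind of update harms this
invariant. After each update we restore the conditions
\begin{equation}\label{eq:settled}
 \Gamma(v)>2d(v)\ \Rightarrow\ \ell(v)=h,\qquad\qquad
 \Gamma(v)<d(v)\ \Rightarrow\ \ell(v)=0 .
\end{equation}

\proofstep{Pushing and pulling.}
If a vertex violates the first condition, grow a path of tight arcs from it as
follows. Let $v$ be the last vertex of the path. If $\Gamma(v)<2d(v)$, send one
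unit along the path and stop. Otherwise, if a tight arc leaves $v$, append it.
Otherwise raise $\ell(v)$ by one and remove $v$ from the path, stopping if the
path is now empty.

If a vertex violates the second condition, do the mirror image and follow tight
arcs backward. If $\Gamma(v)>d(v)$, send one unit from $v$ to the violating
vertex and stop. Otherwise, if a tight arc enters $v$, extend the path by it.
Otherwise lower $\ell(v)$ by one and remove $v$ from the path, again stopping if
the path is empty. Repeat these searches while any violation remains.

Levels are strictly monotone along a path, so they stay in $\{0,\dots,h\}$. A
vertex is raised only if no tight arc leaves it, and lowered only if none
enters it. Sending flow along tight arcs creates only residual arcs that go up
a level. So the level invariant is preserved.

Keep lists of the tight arcs entering and leaving each vertex, of the violating
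vertices, and of the vertices with $\Gamma(v)>2d(v)$. A level change at $v$
then costs $O(d(v))$, and an augmentation costs $O(h)$. Every vertex added to a
path either changes level or takes part in an augmentation, so these costs
cover the searches.

\proofstep{Total work.}
Give each vertex an \emph{anchor} $\theta(v)$, initially $2d(v)$. Set it to
$2d(v)$ whenever $v$ is raised and to $d(v)$ whenever $v$ is lowered. Define
\[
 \Psi=\sum_{v\in J}\Bigl(|\Gamma(v)-\theta(v)|
        +\dist\bigl(\Gamma(v),[d(v),2d(v)]\bigr)\Bigr)\ge0 .
\]
An augmentation lowers both terms by one at the violating vertex. At the other
end it raises the first term by at most one and does not raise the second. So
$\Psi$ falls by at least one. A vertex is raised only when $\Gamma(v)\ge2d(v)$
and lowered only when $\Gamma(v)\le d(v)$. So each change of $\theta(v)$ lowers
$\Psi$ by $d(v)$.

Initially $\Psi=3M$. A unit change of one load adds at most $2$ to $\Psi$, so
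the supply adds at most $32M$ in total. Now consider deleting $S$, and put
$\gamma=\sum_{v\in S}|\Gamma(v)|$. The flow leaving $S$ and the flow entering
$S$ differ by $|\Delta(S)-\Gamma(S)|\le16d(S)+\gamma$, and the smaller of them
is at most $16d(S)$. Erasing both changes the remaining loads by at most
$48d(S)+\gamma$ in total. Meanwhile the terms of $S$, which sum to at least
$2\gamma-4d(S)$, leave $\Psi$. Thus $\Psi$ rises by at most $100d(S)$, and by at
most $100M$ over all deletions.

It follows that there are $O(M)$ augmentations, and that
$\sum_vd(v)\,n_v=O(M)$, where $n_v$ is the number of changes of $\theta(v)$.
While its anchor is fixed, $v$ moves in one direction, so it changes level at
most $h(n_v+1)$ times in all. The total work is $O(Mh)$. In particular the
searches terminate.

\proofstep{Queries.}
If $\Gamma\le2d$ everywhere, then
$\Delta(S)\le\Gamma(S)+f(S,J\setminus S)$ gives \eqref{eq:certify}. Otherwise
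take a vertex with $\Gamma(v)>2d(v)$. Grow a breadth-first ball $S$ around it in
the residual graph, one layer at a time, until $\res(S)\le d(S)/2$. This takes
$O(d(S))$ time. While the test fails, the next layer has weight at least
$\res(S)/\rho>d(S)/(2\rho)$. So the radius is at most
$\log M/\log(1+1/(2\rho))\le4\rho\log M<h$. The center has level $h$, so every
vertex of $S$ has positive level, and \eqref{eq:settled} gives
$\Gamma(S)\ge d(S)$. By \eqref{eq:residual},
\[
 w(S,J\setminus S)=\Delta(S)-\Gamma(S)+\res(S)\le\Delta(S)-d(S)/2 . \qedhere
\]
\end{proof}

\section{Expander decompositions}\label{sec:decomp}

Fix a phase on $C$ with weight $M$. We run the cut player with $p=n^{-2a-3}$
and put
\[
 \Lambda=2r,\qquad D=\lceil600\log(2M/p)\rceil .
\]
Since $M=O(n^2)$, all of $r$, $\Lambda$, and $D$ are $O(\log n)$.

\subsection{From the game to a family of walks}

\begin{lemma}[A balanced cut or a witness]\label{lem:witness}
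In $O(M\log^3 n+M/\phi)$ time and $O(M/\phi)$ space we can find either a set $S$
as in Lemma~\ref{lem:route}(b), or a family of directed walks in $G[C]$, each
of mass $1/D$, with the following properties.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.4em,itemsep=2pt,topsep=3pt]
\item\label{w:ends} The total mass is at least $(1-2\eps)M$. At most $d(v)$ of
it starts at $v$, and at most $d(v)$ of it ends at $v$.
\item\label{w:cong} The walks that use an arc $e$ have mass at most
$\Lambda u_e$.
\end{enumerate}
The probability of returning a family that lacks the next property is at most
$2p$.
\begin{enumerate}[label=(W\arabic*),start=3,leftmargin=3.4em,topsep=3pt]
\item\label{w:return} For every $S\subseteq C$ with $d(S)\le M/2$, the walks
with both ends in $S$ have mass at most $\frac34d(S)$.
\end{enumerate}
Under any sequence of vertex deletions, the endpoints of the newly broken walks
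can be reported in $O(M/\phi)$ total time.
\end{lemma}
\begin{proof}
Put one courier in each slot, and let the $M$ couriers be the items of the
game. We answer the player by Algorithm~\ref{alg:round}. If a call to
Lemma~\ref{lem:route} produces a cut, we quit the game and return that cut.

\begin{algorithm}[htbp]
\caption{Answering one split of the couriers into halves}\label{alg:round}
\begin{enumerate}[leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item \emph{Meet.} Let $Y$ be the slots that hold exactly one courier, from the
first half. Define $Y'$ likewise for the second half. Apply
Lemma~\ref{lem:route} and move a courier along each route. The pairs brought
together form the matching given to the player.
\item \emph{Disperse.} Apply Lemma~\ref{lem:route} from the slots with two
couriers to the empty slots. Move one courier along each route.
\end{enumerate}
\end{algorithm}

\proofstep{The matchings are large enough.}
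No slot ever holds more than two couriers, so there are always as many double
slots as empty ones. Hence dispersing leaves at most $\tau M$ double slots. The
next meeting step therefore has $|Y|,|Y'|\ge M/2-2\tau M$. It matches at least
$M/2-3\tau M$ pairs and misses at most $6\tau M=\delta M$ couriers, as the game
requires.

\proofstep{Sampling the walks.}
Suppose the game is completed, with output $X$. Replay the recorded moves in $D$
independent trials. In a trial each courier starts with one letter. After each
meeting step, each matched pair exchanges letters with probability $1/2$,
independently. Exchanges take place inside a slot, so every letter traces a
directed walk in $G[C]$.

Let $X'$ contain one courier from each slot that is double at the end, so
$|X'|\le\tau M\le\eps M$. Our family consists of the walks, over all trials, of
the letters that start with a courier outside $X$ and finish with a courier
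outside $X'$. Each trial contributes at least $(1-2\eps)M$ walks, with distinct
first slots and distinct last slots. This proves \ref{w:ends}. In a trial each
route carries exactly one letter, and the routes come from $2r$ calls to
Lemma~\ref{lem:route}. This proves \ref{w:cong}.

\proofstep{Few walks return.}
Let $Q_s$ be the permutation matrix whose $(i,j)$ entry is one if, in trial
$s$, courier $i$ finishes with the letter of courier $j$. The exchanges in round
$t$ have mean $P_t$ and the rounds are independent, so $\EE Q_s=P$. Apply the
matrix Bernstein inequality to the matrices $Q_s-P$. It shows that
$Q=\frac1D\sum_sQ_s$ satisfies $\|Q-P\|\le1/8$, except with probability
$2Me^{-D/600}\le p$. Assume this bound and \eqref{eq:mix}.

Given $S$, let $y$ be the indicator of the couriers outside $X$ that start in
$S$. Let $y'$ be the indicator of the couriers outside $X'$ that finish in $S$.
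Each has at most $d(S)$ ones. Since $P=\one\one^\top/M+\Pi P$, the mass with
both ends in $S$ is
\[
 \langle y',Qy\rangle
 =\frac{\langle y',\one\rangle\langle\one,y\rangle}{M}
   +\langle y',\Pi Py\rangle+\langle y',(Q-P)y\rangle
 \le\Bigl(\frac{d(S)}M+\frac18+\frac18\Bigr)d(S).
\]
This proves \ref{w:return}.

\proofstep{Work and space.}
The player takes $O(M\log^3 n)$ time. The routing calls take
$O(rM/\psi)=O(M/\phi)$ time, which also bounds the total length of the routes.
There are $O(rM)$ routes, and with each we store the $D$ letters that it
carried. This costs $O(rMD)=O(M\log^2 n)=O(M/\phi)$ time and space. With each
vertex we store the routes through it and the letters that start there. When
vertices are deleted, we scan these lists, and we scan the letters of a route
the first time the route is hit. A flag on each walk prevents reporting it
twice. Every stored record is read at most once.
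\end{proof}

\subsection{Trimming}

Suppose Lemma~\ref{lem:witness} returned a family of walks. For $J\subseteq C$,
call a walk \emph{intact} if all its vertices lie in $J$. For $v\in J$, let
$z_J^+(v)$ be $d(v)$ minus the intact mass that starts at $v$. Define $z_J^-(v)$
in the same way from the intact mass that ends at $v$. Both numbers lie in
$[0,d(v)]$ and can only grow as $J$ shrinks. Both sum over $J$ to $d(J)$ minus
the intact mass. An intact walk that starts in $S$ either ends in $S$ or uses an
arc from $S$ to $J\setminus S$, and similarly in reverse. So if \ref{w:return}
holds, every $S\subseteq J$ with $d(S)\le M/2$ satisfies
\begin{equation}\label{eq:near}
 \tfrac14d(S)\le z_J^+(S)+\Lambda\,u(S,J\setminus S),\qquad
 \tfrac14d(S)\le z_J^-(S)+\Lambda\,u(J\setminus S,S).
\end{equation}
Algorithm~\ref{alg:trim} removes vertices until the terms $z_J^\pm(S)$ can be
routed away.

\begin{algorithm}[htbp]
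\caption{$\textsc{Trim}(C)$}\label{alg:trim}
\begin{enumerate}[leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item Set $J=C$ and $I=O=\varnothing$. Start two copies of the structure of
Lemma~\ref{lem:dynamic} with capacities $w=256\Lambda u$, the first on $G[C]$
and the second on its reversal.
\item\label{step:supply} Raise the supplies to $\lfloor16z_J^+\rfloor$ in the
first copy and $\lfloor16z_J^-\rfloor$ in the second.
\item Query the first copy. If it returns a set $S$, move $S$ from $J$ to $O$.
Otherwise query the second copy, and if it returns a set $S$, move $S$ from $J$
to $I$.
\item If a set was moved, delete it from both copies and go to
step~\ref{step:supply}. Otherwise return $(I,J,O)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Trimming]\label{lem:trim}
Algorithm~\ref{alg:trim} always takes $O(M\log n/\phi)$ time and $O(M/\phi)$
space. If \ref{w:return} holds, then $d(J)\ge M/2$, the backward arcs of
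$(I,J,O)$ have $u$-capacity at most $M$, and
\[
 u(S,J\setminus S)\ge\frac{\min\{d(S),d(J\setminus S)\}}{272\Lambda}
 \qquad\text{for all }S\subseteq J .
\]
\end{lemma}
\begin{proof}
Supplies never exceed $16d$. By \eqref{eq:piece}, a set returned by either copy
may therefore be deleted from both. The returned sets are disjoint, and
Lemma~\ref{lem:witness} reports the changes to $z_J^\pm$. So
Lemma~\ref{lem:dynamic} with $\rho=256\Lambda/\psi=O(1/\phi)$ gives the time and
space bounds. Now assume \ref{w:return}.

\proofstep{Backward capacity.}
At any moment let $x=d(I)+d(O)$, and let $b$ be the backward $u$-capacity of
$(I,J,O)$. By \eqref{eq:piece}, a set $S$ moved to $O$ had
$\Lambda\,u(S,J\setminus S)\le d(S)/16$ at that time. A set moved to $I$
satisfied the same bound on its incoming arcs. Every backward arc is counted in
one of these bounds when the first of its ends leaves $J$. Hence
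\begin{equation}\label{eq:back}
 \Lambda b\le x/16,
\end{equation}
and in particular $b\le M$.

\proofstep{Little weight is removed.}
We show that if $x\le M/2$, then the same is true after the next deletion. All
arcs leaving $O$ and all arcs entering $I$ are backward. Apply \eqref{eq:near}
with $C$ in place of $J$, using the first inequality for $O$ and the second for
$I$. By \ref{w:ends} and \eqref{eq:back},
\[
 x/4\le z_C^+(O)+z_C^-(I)+2\Lambda b\le4\eps M+x/8,
 \qquad\text{so}\qquad x\le32\eps M .
\]
A walk that is no longer intact starts in $I$, ends in $O$, or uses a backward
arc. Such walks have mass at most $x+\Lambda b$. Therefore
\[
 z_J^\pm(J)\le(M-x)-\bigl((1-2\eps)M-x-\Lambda b\bigr)
 =2\eps M+\Lambda b\le4\eps M .
\]
By \eqref{eq:piece}, the next set $S$ has
$d(S)\le2\Delta(S)\le32z_J^\pm(J)\le128\eps M$. After its deletion
$x\le160\eps M\le M/2$, as claimed.

\proofstep{Expansion.}
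At the end both copies certify \eqref{eq:certify}. Let $S\subseteq J$ have
$d(S)\le M/2$. In the first copy $16z_J^+(S)\le\Delta(S)+d(S)$, because rounding
loses less than one unit per vertex. With \eqref{eq:near} this gives
\[
 4d(S)\le16z_J^+(S)+16\Lambda\,u(S,J\setminus S)
 \le3d(S)+272\Lambda\,u(S,J\setminus S).
\]
The second copy gives the same bound for $u(J\setminus S,S)$. Apply these two
bounds to the lighter side of a cut of $J$.
\end{proof}

\subsection{Recursion and proof of the theorem}

To decompose a nonempty set $C$, output it if it is a singleton. Otherwise run
a phase, starting with Lemma~\ref{lem:witness}. If that returns a set $S$,
decompose $C\setminus S$ and then $S$. If it returns a family of walks, run
$\textsc{Trim}(C)$. Halt with failure if $d(J)<M/2$. Otherwise decompose $I$,
output $J$, and decompose $O$, skipping empty sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
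Run this procedure on $V$, after the reductions of Section~\ref{sec:normal}.

\proofstep{Work and space.}
Every recursive call has at most $1-\tau$ times the weight of its parent. So
there are $O(\log n)$ levels of recursion, and the weights of all phases sum to
$O(m\log n)$. Lemma~\ref{lem:witness} thus costs $O(m\log^4 n+m\log n/\phi)$ in
total. Each trim, apart from one that fails, outputs a part with at least half
of its weight. The parts are disjoint, so the trimmed phases have total weight
at most $3d(V)=O(m)$. Trimming thus costs $O(m\log n/\phi)$ in total. A phase
builds $G[C]$ from the input adjacency lists in $O(M)$ time, and frees its
$O(M/\phi)$ space before recursing. The sets waiting to be decomposed are
disjoint. With $O(n+m)$ for reading the input, this gives the stated time and
space on every execution.

\proofstep{Correctness.}
Every phase outputs a part, splits its set in two, or halts the algorithm. So
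there are at most $2n$ phases. Each uses fresh randomness and, conditional on
the past, violates \ref{w:return} with probability at most $2p$. The probability
of any violation is at most $4np\le n^{-2a}\le(m+2)^{-a}$.

Suppose there is no violation. By Lemma~\ref{lem:trim} the algorithm does not
fail, and since $\Lambda=O(\log n)$, every part satisfies \ref{g:exp}. A
backward arc of the output is backward in the phase that first separates its
ends. By Lemmas~\ref{lem:route} and~\ref{lem:trim}, such arcs have $u$-capacity
at most $2M$ in a phase of weight $M$. Summing over the phases gives
\ref{g:cut}.
\end{proof}

\section*{AI methodology}

The arguments and text of this paper were produced by Claude, an AI model made
by Anthropic, starting from~\cite{Vau26}. They have not been refereed or
formally verified.

\end{document}
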